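# Resonant bright-dark solitons of the coupled Sasa-Satsuma equation and a sharp stability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the bright-dark $N$-soliton solutions of the coupled Sasa-Satsuma (CSS) equation to a determinant family that contains resonant solutions, and we find the exact condition for regularity. We then study stability. Each soliton is labelled by a root of a cubic equation. On a defocusing background with $\alpha^2<2\rho^2$, an $N$-soliton is nonlinearly orbitally stable if each of its roots has the least positive real part. If a smaller root with a different velocity exists, the soliton is destroyed by resonant splitting. In particular, the one-soliton of the defocusing CSS equation with wave number $p$ is stable if and only if $p^2<\rho\sqrt{\rho^2+4\alpha^2}-\rho^2-\alpha^2$.

## 1 Introduction

Solitons of integrable equations are expected to survive both collisions and small perturbations. For the Korteweg-de Vries and nonlinear Schrödinger equations, stability can be proved with the same transformations that generate the solutions. Merle and Vega [1] used the Miura transformation for this purpose, and Pelinovsky, Mizumachi and Contreras [2, 3] used the Bäcklund transformation. The expectation can fail when the spectral problem has order higher than two. Solitons of the Boussinesq equation may decay [4], and breathers of the Manakov system may fuse or split [5].

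The Sasa-Satsuma equation [6] is an integrable model of ultrashort optical pulses. Its coupled version [7] is

$$u_{k,t}=u_{k,xxx}-6\left(\epsilon_1|u_1|^2+\epsilon_2|u_2|^2\right)u_{k,x}-3u_k\left(\epsilon_1|u_1|^2+\epsilon_2|u_2|^2\right)_x,\quad k=1,2,\tag{1}$$

with $\epsilon_k=\pm1$. Under the mixed boundary conditions $u_1\to0$, $|u_2|\to\rho$, low-order bright-dark solitons were obtained in [8]. Shi, Chen, Zhang, Wu and Feng [9] derived an $N\times N$ determinant formula by the Kadomtsev-Petviashvili reduction, and Shi and Feng [10] treated the related Sasa-Satsuma-mKdV system. Two questions are left open in the conclusion of [9]:

(i) Does the CSS equation have resonant bright-dark solitons?

(ii) Are its bright-dark solitons stable?

Resonant solutions of the scalar equation on a continuous wave were found by Xu, Li and Li [11], who superposed several modes with the same spectral parameter. Multi-mode solutions of (1) with two nonzero backgrounds appear in [12]. Stability is known for Sasa-Satsuma breathers [13] and for multi-solitons of the coupled mKdV equation [14], in both cases on the zero background. We know of no stability or instability theorem for (1) under mixed boundary conditions.

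We show that the two questions are linked. Superposing modes as in [11] answers (i), and the resulting resonances are the mechanism of instability in (ii). When this mechanism is absent and the background is in the range stated above, we prove stability. The proof follows the strategy of [2, 3]: remove the solitons, control the remainder, and put the solitons back. Two steps need new arguments. The remainder is a perturbed plane wave, which we control by a nonlocal conserved quantity. Also, the eigenfunctions used to remove the solitons are not square integrable.

Section 2 states the results. Section 3 describes the splitting and discusses examples from [9]. Section 4 contains the proofs, and Section 5 concludes.

## 2 Main results

Fix $\rho>0$ and a real $\alpha\ne0$, and put

$$\theta=\alpha x-(\alpha^3+6\epsilon_2\rho^2\alpha)t,\qquad \xi(p)=p(x-6\epsilon_2\rho^2t)+p^3t,\qquad \lambda(p)=p-\frac{2\epsilon_2\rho^2p}{p^2+\alpha^2}.$$

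The equation $\lambda(p)=\mu$ is a cubic in $p$. We call its roots with $\operatorname{Re}p>0$ the *right roots* of $\mu$.

Let $j\mapsto\bar j$ be an involution of $\{1,\dots,N\}$. Choose distinct numbers $\lambda_j$ with $\lambda_i^*+\lambda_j\neq0$ for all $i,j$, nonzero vectors $c_j\in\mathbb C^2$, and nonzero sums over the right roots of $\lambda_j$,

$$\varphi_j=\sum_p a_{j,p}e^{\xi(p)},\qquad \chi_j=\sum_p\frac{a_{j,p}e^{\xi(p)}}{p+\mathrm i\alpha}.$$

We require $\lambda_{\bar j}=\lambda_j^*$, $c_{\bar j}=c_j^*$ and $\varphi_{\bar j}=\varphi_j^*$. Put $\gamma_j=(c_j^{(1)}+\mathrm ic_j^{(2)})/\sqrt2$, and regard $\varphi,\chi,\gamma$ as row vectors.

**Theorem 1.** *Equation (1) has the solution*

$$u_1=\frac gf,\qquad u_2=\rho\frac hfe^{\mathrm i\theta},\qquad f=|\Omega|,\quad g=\begin{vmatrix}\Omega&\varphi^\dagger\\ \gamma&0\end{vmatrix},\quad h=\begin{vmatrix}\Omega&\varphi^\dagger\\ \chi&1\end{vmatrix},\tag{2}$$

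$$\Omega_{ij}=\int_{-\infty}^x\varphi_i^*\varphi_j\,dx-\frac{\epsilon_1c_i^\dagger c_j}{\lambda_i^*+\lambda_j}.$$

*It is regular if and only if*

$$\epsilon_1\operatorname{Re}\lambda_j<0\quad\text{for all }j.\tag{3}$$

*Under (3), the solution and all its derivatives are bounded. It satisfies the mixed boundary conditions if in each $\varphi_j$ a single root has the largest real part. Moreover, under (3) each $\lambda_j$ has $0,1,2,3$ right roots, counted with multiplicity, for $(\epsilon_1,\epsilon_2)=(1,-1),(-1,1),(1,1),(-1,-1)$ respectively.*

If each $\varphi_j$ is a single exponential $a_je^{\xi(p_j)}$, we call (2) an *$N$-soliton* with data $\mathbf p=(p_1,\dots,p_N)$. Otherwise we call it *resonant*. Thus the family (2) contains regular resonant solutions exactly when $\epsilon_1=\epsilon_2$.

**Remark 1.** Take $\bar j=N+1-j$, $a_j=e^{\xi_{j0}}$ and $\gamma_j=-C_{\bar j}$. Then $\Omega_{\bar i\bar j}$ is the entry $m^0_{ij}$ of [9, Theorem 2], and the $N$-solitons are the solutions of that theorem with $\operatorname{Re}p_j>0$ and distinct $\lambda(p_j)$.

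To measure perturbations we allow the phase of the background to vary slowly. Define

$$d(u,v)=\inf_\beta\Big(\big\|(u_1-v_1,\;u_2-e^{\mathrm i\beta}v_2)\big\|_{L^2}+\|\beta_x\|_{L^2}\Big),$$

where $\beta\in H^1_{\rm loc}(\mathbb R)$ is real. This pseudometric is at most the $L^2$ distance, and it controls $|u_k|-|v_k|$ in $L^2$.

Let $P=(0,\rho e^{\mathrm i\alpha x})$. A smooth solution on $\mathbb R\times[0,T)$, $T\le\infty$, is *admissible* if it and its derivatives are bounded on $\mathbb R\times[0,T']$ for every $T'<T$, and $d(u(t),P)<\infty$ for each $t$. Let $\mathcal M(\mathbf p)$ be the set of initial profiles of $N$-solitons with data $\mathbf p$.

A regular $N$-soliton $q$ is *orbitally stable* if for every $\eta>0$ there is $\delta>0$ with the following property. For every admissible $u$ with $d(u(0),q(0))<\delta$ there are data $\hat{\mathbf p}$ with $|\hat{\mathbf p}-\mathbf p|<\eta$ such that

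$$d\big(u(t),\mathcal M(\hat{\mathbf p})\big)<\eta\qquad\text{for all }t\in[0,T).$$

We call $p_j$ *minimal* if it is a simple root and every other right root of $\lambda_j$ has larger real part. We write $v(p)=\operatorname{Re}(p^3)/\operatorname{Re}p$, so that the soliton with root $p$ has velocity $6\epsilon_2\rho^2-v(p)$.

**Theorem 2.** *Let $\epsilon_2=1$ and $\alpha^2<2\rho^2$. A regular $N$-soliton whose roots $p_j$ are all minimal is orbitally stable. For $\epsilon_1=-1$ this covers every regular $N$-soliton.*

**Theorem 3.** *A regular $N$-soliton is orbitally unstable if, for some $j$, one of the following holds:*

*(a) $\lambda_j$ has a right root $s$ with $\operatorname{Re}s<\operatorname{Re}p_j$ and $v(s)\ne v(p_j)$;*

*(b) $p_j$ is a real multiple root.*

For real $p_j$ the velocity condition in (a) is automatic, since $v(s)\le(\operatorname{Re}s)^2<p_j^2$.

**Corollary.** *Let $\epsilon_1=\epsilon_2=1$. The regular one-solitons are those with $p>0$ and $p^2+\alpha^2<2\rho^2$. Such a soliton is orbitally stable if and only if $p<p_*$, where*

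$$p_*^2=\rho\sqrt{\rho^2+4\alpha^2}-\rho^2-\alpha^2.\tag{4}$$

Theorem 2 holds on the whole interval of existence, with $\delta$ independent of $T$. In the defocusing case that interval is infinite.

**Proposition.** *Let $\epsilon_1=\epsilon_2=1$ and let $q$ be a regular $N$-soliton. Every initial value in $q(0)+H^\infty$ generates a unique global solution with $u-q\in C([0,\infty);H^k)$ for all $k$. This solution is admissible.*

## 3 Dynamics of the bright-dark soliton solutions

### 3.1 One bright-dark soliton and the threshold

For $N=1$ the root $p$ is real. Up to a translation and constant phases, (2) becomes

$$u_1=\sqrt{\frac{p|\lambda(p)|}{2}}\operatorname{sech}\xi(p),\qquad u_2=\rho\,\frac{\alpha+\mathrm ip\tanh\xi(p)}{\sqrt{p^2+\alpha^2}}\,e^{\mathrm i\theta}.\tag{5}$$

Hence $\mathcal M(p)$ is one orbit of the symmetry group, and it depends continuously on $p$ in the distance $d$. For $N=1$ we may therefore take $\hat p=p$ in the definition of stability, which is the classical notion.

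Let $\epsilon_1=\epsilon_2=1$ and $p_0^2=2\rho^2-\alpha^2$. Then $\lambda(p)=p(p^2-p_0^2)/(p^2+\alpha^2)$, so (3) means $0<p<p_0$. In particular $\alpha^2<2\rho^2$.

The function $\lambda$ vanishes at both ends of $(0,p_0)$. Its only critical point in this interval solves $(p^2+\alpha^2)^2=2\rho^2(\alpha^2-p^2)$, which gives (4). So for $p\neq p_*$ the second right root $s$ is real and lies on the other side of $p_*$. Theorem 2 applies for $p<p_*$, Theorem 3(a) for $p>p_*$, and Theorem 3(b) for $p=p_*$. This proves the Corollary.

By (5), $\int|u_1|^2dx=|\lambda(p)|$. The soliton is thus stable exactly when its bright mass has positive derivative in $p$, a condition of Vakhitov-Kolokolov type [15].

### 3.2 Resonant solutions for $N=1$

Let $0<s<p_*<p<p_0$ with $\lambda(s)=\lambda(p)$, and take $\varphi=e^{\xi(p)}+\delta e^{\xi(s)}$ with real $\delta\ne0$. Then

$$u_1=-\frac{\gamma\varphi}{f},\qquad u_2=\rho e^{\mathrm i\theta}\Big(1-\frac{\chi\varphi}{f}\Big),$$

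$$f=\frac{|\gamma|^2}{|\lambda(p)|}+\frac{e^{2\xi(p)}}{2p}+\frac{2\delta e^{\xi(p)+\xi(s)}}{p+s}+\frac{\delta^2e^{2\xi(s)}}{2s}.$$

Comparing the terms of $f$ along the lines $\xi(p)=0$, $\xi(s)=0$ and $\xi(p)=\xi(s)$ gives a Y-shaped pattern.

- As $t\to+\infty$ only the soliton (5) with root $p$ remains.
- As $t\to-\infty$ there are two waves. One is the soliton (5) with root $s$, which carries all the bright mass. The other has velocity $6\rho^2-(p^2+ps+s^2)$ and satisfies

$$u_1=0,\qquad |u_2|^2=\rho^2-\tfrac12\partial_x^2\log\Big(\cosh\zeta+\operatorname{sgn}(\delta)\frac{2\sqrt{ps}}{p+s}\Big),\qquad\zeta=\xi(p)-\xi(s)+\text{const}.$$

Equation (1) is invariant under the reversal

$$\mathcal T:(u_1,u_2)(x,t)\mapsto(u_1,u_2^*)(-x,-t),$$

which turns this fusion into a splitting. An unstable soliton can therefore decay into a stable soliton and a wave with no bright component. The derivative of the reversed family at $\delta=0$ is a localized solution of the linearized equation with growth rate $s(p^2-s^2)$.

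### 3.3 The examples of [9]

The soliton in [9, Fig. 2(a,b)] has $\epsilon_1=\epsilon_2=\rho=p=1$ and $\alpha=1/2$. Its second right root is $s=(\sqrt{79}-8)/10<1$, so it is unstable. The soliton in [9, Fig. 2(c,d)] has $\epsilon_1=\epsilon_2=-1$ and the further roots $(8\pm\mathrm i)/10$, so it is unstable too.

The collisions in [9, Figs. 5 and 7] have $\epsilon_1=-1$ and $\epsilon_2=\alpha=\rho=1$. They are stable by Theorem 2, including the shape-changing ones.

## 4 Derivation of the results

Below, $C$ and $\kappa$ denote positive constants that may change from line to line.

### 4.1 Proof of Theorem 1

We identify $u$ with the real vector $U=\sqrt2(\operatorname{Re}u_1,\operatorname{Im}u_1,\operatorname{Re}u_2,\operatorname{Im}u_2)^T=(U_1,U_2)$, where $U_k\in\mathbb R^2$. Put

$$E=\operatorname{diag}(\epsilon_1,\epsilon_1,\epsilon_2,\epsilon_2),\quad\langle a,b\rangle=a^TEb,\quad S=\langle U,U\rangle,\quad\sigma=\sqrt2\rho.$$

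Then (1) reads $U_t=\mathcal BU$ with $\mathcal B=\partial_x^3-3S\partial_x-\frac32S_x$. The expression $\Gamma(a,b)=ab_{xx}-a_xb_x+a_{xx}b-3Sab$ satisfies $\Gamma(a,b)_x=a\mathcal Bb+b\mathcal Ba$. The Lax pair for $\Phi=(\varphi,\psi)\in\mathbb C\times\mathbb C^4$ is

$$\varphi_x=\mu\varphi+\langle U,\psi\rangle,\qquad\psi_x=U\varphi,\tag{6}$$

$$\varphi_t=\mathcal B\varphi,\qquad\psi_t=\Gamma(U,\varphi).\tag{7}$$

Using (6), one can write (7) as a linear ordinary differential equation in $t$ whose coefficients are polynomial in $\mu,U,U_x,U_{xx}$.

Now let $\Phi$ be a matrix whose columns $\Phi_j$ solve the Lax pair at $\mu=\lambda_j$, with $\Phi_{\bar j}=\Phi_j^*$. Put $J=\operatorname{diag}(1,-E)$, $\Lambda=\operatorname{diag}(\lambda_j)$ and

$$\Omega_{ij}=\frac{\Phi_i^\dagger J\Phi_j}{\lambda_i^*+\lambda_j},\qquad F(\Phi)=\psi\,\Omega^{-1}\varphi^\dagger.$$

The vector $F$ is real by the conjugation symmetry. It depends only on the projective classes $[\Phi_j]$. It commutes with the rotation $R(\beta)$ of the last two coordinates.

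**Lemma 1.** *We have $\Omega_x=\varphi^\dagger\varphi$. Where $\Omega$ is invertible, the following hold.*

*(a) $\tilde U=U-F(\Phi)$ solves (1), and*

$$\tilde S=S-(\log\det\Omega)_{xx},\qquad(\psi\Omega^{-1}\psi^\dagger)_x=UU^T-\tilde U\tilde U^T.\tag{8}$$

*(b) The columns of $\tilde\Phi=\Phi\Omega^{-1}$ solve (6) for $\tilde U$ at $\mu=-\lambda_j^*$. With these spectral parameters, $\tilde\Omega=-\Omega^{-1}$ and $F(\tilde\Phi)=-F(\Phi)$.*

*(c) The matrix $G(\mu)=I-\tilde\Phi(\mu+\Lambda^\dagger)^{-1}\Phi^\dagger J$ maps solutions of (6) for $U$ to solutions for $\tilde U$, and $\det G=\prod_j(\mu-\lambda_j)/(\mu+\lambda_j^*)$.*

*Only the assertion that $\tilde U$ solves (1) uses (7).*

*Proof.* This is the binary Darboux transformation [16, 17]; we record the verification. Differentiating $\Phi_i^\dagger J\Phi_j$ gives $\Omega_x=\varphi^\dagger\varphi$ and $\Omega_t=\Gamma(\varphi^\dagger,\varphi)$. The second formula in (8) and the differential equations in (b) and (c) then follow by one differentiation, using

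$$\Phi^\dagger J\Phi=\Lambda^\dagger\Omega+\Omega\Lambda.$$

This identity also gives $\tilde\Omega$ and $\det G$. Taking the trace of the second formula in (8) against $E$ gives $\tilde S=S-k_x$, where $k=\varphi\Omega^{-1}\varphi^\dagger=(\log\det\Omega)_x$.

For the time evolution put $\pi_l=(\partial_x^l\varphi)\Omega^{-1}$ and $k_{lm}=\pi_l\,\partial_x^m\varphi^\dagger=k_{ml}$. Then

$$\partial_x\pi_l=\pi_{l+1}-k_{l0}\pi_0,\qquad\partial_xk_{lm}=k_{l+1,m}+k_{l,m+1}-k_{l0}k_{0m}.$$

These recursions give $(\partial_t-\mathcal B)\pi_0=3k_x\pi_{0,x}+\frac32k_{xx}\pi_0$, that is, $\pi_{0,t}=\tilde{\mathcal B}\pi_0$. By the Leibniz rule, each component of $\tilde U$ then satisfies

$$(\partial_t-\tilde{\mathcal B})\tilde U=(\mathcal B-\tilde{\mathcal B})U-\pi_0\Gamma(\varphi^\dagger,U)+3\pi_{0,xx}\varphi^\dagger U+3\pi_{0,x}(\varphi^\dagger U)_x+\pi_0(\varphi^\dagger U)_{xx}-3\tilde SkU.$$

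By the same recursions, the coefficients of $U_{xx}$, $U_x$ and $U$ on the right vanish. ∎

The plane wave is $R(\theta)P_0$ with $P_0=(0,0,\sigma,0)^T$. For this potential, $Y=R(-\theta)\Phi$ solves $Y_x=A(\mu)Y$ with a constant matrix $A(\mu)$. This matrix vanishes on the *bright plane* $\mathcal V_0=\{(0,b,0,0):b\in\mathbb C^2\}$. On the three remaining *dark* coordinates its eigenvalues are the roots of $\lambda(p)=\mu$, with eigenvectors

$$e(p)=\Big(1,\,0,\,0,\,\frac{\sigma p}{p^2+\alpha^2},\,\frac{-\sigma\alpha}{p^2+\alpha^2}\Big)^T.$$

The constant vectors in $\mathcal V_0$ and the functions $e^{\xi(p)}R(\theta)e(p)$ solve both (6) and (7). Let $\mathcal V_\pm(\mu)$ be the spectral subspace of $A(\mu)$ for the roots with $\pm\operatorname{Re}p>0$.

We say that $\Omega$ is *uniformly definite* on a set of configurations $Y=(Y_1,\dots,Y_N)$ if $\pm\zeta^\dagger\Omega\zeta\ge\kappa\sum|\zeta_j|^2|Y_j|^2$ there, with a fixed sign.

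**Lemma 2.** *Assume (3).*

*(a) $\Omega$ is uniformly positive for $Y_j\in\mathcal V_0\oplus\mathcal V_+(\lambda_j)$. With spectral parameters $-\lambda_j^*$, it is uniformly negative for $Y_j\in\mathcal V_0\oplus\mathcal V_-(-\lambda_j^*)$. Hence $F$ is a smooth function of the $[Y_j]$ and $\lambda_j$ near these compact sets.*

*(b) Wherever $\Omega$ is uniformly definite, $G(\mu)$ is bounded for each $\mu\notin\{-\lambda_j^*\}$, and $|\tilde\Phi_j|$ is comparable to $|\Phi_j|^{-1}$.*

*Proof.* (a) Let $\zeta_jY_j$ have bright part $b_j$ and dark part $y_j$, and let $\phi_j(\tau)$ be the first component of $e^{\tau A(\lambda_j)}y_j$. Then

$$\zeta^\dagger\Omega\zeta=\int_0^\infty\Big|\sum_jb_je^{\epsilon_1\lambda_j\tau}\Big|^2d\tau+\int_{-\infty}^0\Big|\sum_j\phi_j(\tau)\Big|^2d\tau.\tag{9}$$

The $\lambda_j$ are distinct, and roots belonging to different $\lambda_j$ are distinct. So (9) vanishes only if all $b_j$ and $\phi_j$ vanish. If $\phi_j\equiv0$, then (6) shows that $|e^{\tau A}y_j|$ is constant, and decay forces $y_j=0$. Thus (9) is a positive definite form in $(b_j,y_j)$. The negative case is the same with the half-lines exchanged.

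(b) Rescale the columns to unit length, so that $\Omega$ and $\Omega^{-1}$ are bounded. This gives the upper bounds. The lower bound follows from $\tilde\Phi_j^\dagger J\tilde\Phi_j=2\operatorname{Re}\lambda_j\,(\Omega^{-1})_{jj}$. ∎

Call a configuration *pure* if each column lies in $\mathcal V_0$ or is an eigenvector $e(p)$. The matrix $\Omega$ is then block diagonal, and bright columns have $\varphi=0$. Applying (8) to the corresponding exponential solutions, we obtain:

$$\text{at a pure configuration, }F\text{ does not depend on the bright columns, and }P_0-F\text{ is a rotation of }P_0.\tag{10}$$

To prove Theorem 1, take

$$\Phi_j=(0,c_j,0,0)^T+R(\theta)\sum_pa_{j,p}e^{\xi(p)}e(p).$$

Lemma 1(a) and the Schur complement formula give (2). Under (3), Lemma 2 shows that $F$ is smooth and bounded. Its derivatives are bounded because the $[\Phi_j]$ solve Riccati equations with bounded smooth coefficients. If each $\varphi_j$ has a dominant root, the configuration in the rotating frame tends exponentially to a pure one as $x\to\pm\infty$. By (10), the boundary conditions hold and the solution is admissible.

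If (3) fails for some $j$, then $\Omega_{jj}<0$ near $x=-\infty$. Near $x=+\infty$ the second integral in (9) dominates, so $\Omega>0$. Hence $f$ has a real zero, and $\tilde S$ has a double pole there by (8).

Finally, $\lambda(p)$ is imaginary for imaginary $p$. So the number of right roots is constant on each of the half-planes $\pm\operatorname{Re}\mu>0$. For large $\mu$ the roots are approximately $\mu$ and $\pm\mathrm i\alpha-\epsilon_2\rho^2/\mu$, which gives the stated count. ∎

### 4.2 Proof of Theorem 2

Throughout this subsection $\epsilon_2=1$, $p_0^2=\sigma^2-\alpha^2>0$, and $\mathbf p$ is regular and minimal. These properties persist for nearby data $\hat{\mathbf p}$, and all constants are uniform in such data. We write $\hat\lambda_j=\lambda(\hat p_j)$.

We say that $\Phi$ has *exponents* $(r_-,r_+)$ if $x^{-1}\log|\Phi|\to r_\pm$ as $x\to\pm\infty$. For an admissible solution the coefficients of (7) are bounded on $\mathbb R\times[0,T']$. Therefore the flow (7) preserves exponents, and $[\Phi]$ is Lipschitz in $t$ uniformly in $x$.

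A *frame of size $\delta$* for $U$ on an interval $I$ is a real function $\vartheta$ with

$$\|R(-\vartheta)U-P_0\|_{L^2(I)}+\|\vartheta_x-\alpha\|_{L^2(I)}\le\delta.$$

The infimum of such $\delta$ is comparable to $d_I(U,P)$, the distance computed on $I$. In such a frame, $Y=R(-\vartheta)\Phi$ solves

$$Y_x=(A(\mu)+B(x))Y,\qquad\|B\|_{L^2(I)}\le C\delta.\tag{11}$$

The block of $B$ from $\mathcal V_0$ to $\mathcal V_0$ is zero. When $I$ is a half-line, we extend $B$ by zero.

The next lemma is a version of the classical block diagonalization of [18].

**Lemma 3.** *Split the spectrum of $A(\mu_0)$ into groups by vertical lines. For $\mu$ near $\mu_0$ and small $\|B\|_{L^2}$, there is a matrix $H(x,\mu)$ with $\|H\|_{H^1}\le C\|B\|_{L^2}$ such that $Y=(I+H)Z$ transforms (11) into the block diagonal system*

$$Z_x=\big(A+(B+BH)_{\rm diag}\big)Z.$$

*The matrix $H$ is analytic in $\mu$, continuous in $B$, and compatible with complex conjugation. If the real parts in a group lie in $[r_1,r_2]$, then for any $\eta>0$ a nonzero component $z$ in that group satisfies*

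$$C_\eta^{-1}e^{(r_1-\eta)(x-y)}\le\frac{|z(x)|}{|z(y)|}\le C_\eta e^{(r_2+\eta)(x-y)},\qquad x\ge y.$$

*Proof.* We need a block off-diagonal $H$ with

$$H_x-[A,H]=(B+BH)_{\rm off}-H(B+BH)_{\rm diag}.$$

On off-diagonal matrices $[A,\cdot\,]$ has no imaginary eigenvalue, so the operator on the left is an isomorphism from $H^1$ to $L^2$. The contraction principle gives $H$. The growth bounds follow from Gronwall's inequality and $\int_y^x|B|\le\|B\|_{L^2}(x-y)^{1/2}$. ∎

We first treat the background. As in [1], a Miura-type variable is used; here it takes values in the quadric $\langle n,n\rangle=1$.

**Lemma 4.** *If $U$ is admissible and $d(U(0),P)\le\delta$ is small, then $d(U(t),P)\le C\delta$ for all $t\in[0,T)$.*

*Proof.* The eigenvalues of $A(0)$ are $p_0,0,0,0,-p_0$. At $t=0$, Lemma 3 gives a real solution of (6) at $\mu=0$ with $Y=z(x)(I+H)e(p_0)$. Its exponents are $(p_0,p_0)$. Continue it in time by (7). At $\mu=0$ the quantity $\Phi^TJ\Phi$ does not depend on $x$, and it tends to zero as $x\to-\infty$. Hence $\varphi^2=\langle\psi,\psi\rangle$.

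Write $\psi=(\psi_1,\psi_2)$ with $\psi_k\in\mathbb R^2$. Fix a small $\eta>0$ and consider a time interval $[0,t_0]$ on which $|\psi_1|\le\eta|\varphi|$ for all $x$. Then $\varphi\ne0$, and we may define

$$n=\frac{\psi}{\varphi}=(n_1,n_2),\qquad m=\frac{\varphi_x}{\varphi},\qquad n_2=r(\cos\omega,\sin\omega),\qquad r^2=1-\epsilon_1|n_1|^2.$$

Equation (6) gives $m=\langle U,n\rangle$ and

$$U=n_x+mn,\qquad S=m^2+\epsilon_1|n_{1,x}|^2+r_x^2+r^2\omega_x^2.\tag{12}$$

The functions $S$ and $|U_1|^2$ are conserved densities, by the identity for $\Gamma$. So are the derivatives $m=(\log|\varphi|)_x$, $\omega_x$ and $(|n_1|^2)_x$. Therefore

$$\mathfrak e=S+\sigma^2-2p_0m-2\alpha\omega_x+K\big(|U_1|^2-p_0(|n_1|^2)_x\big)$$

satisfies a conservation law $\mathfrak e_t=\mathfrak j_x$ with bounded flux. By (12) and $\sigma^2=p_0^2+\alpha^2$,

$$\begin{aligned}\mathfrak e={}&(m-p_0)^2+(\omega_x-\alpha)^2+r_x^2+\epsilon_1\big(|n_{1,x}|^2-\omega_x^2|n_1|^2\big)\\&+K\big(|n_{1,x}|^2+m^2|n_1|^2+2(m-p_0)\,n_1\cdot n_{1,x}\big).\end{aligned}$$

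We use $m^2\ge p_0^2/2-(m-p_0)^2$, $\omega_x^2\le2\alpha^2+2(\omega_x-\alpha)^2$ and $|r_x|\le C\eta|n_{1,x}|$. Taking $K=2+8\alpha^2/p_0^2$ and then $\eta$ small, we find that $\mathfrak e$ is pointwise comparable to

$$\mathfrak q=(m-p_0)^2+(\omega_x-\alpha)^2+|n_{1,x}|^2+|n_1|^2.$$

We claim that $\mathfrak q\in L^1$ at each time. Since $d(U(t),P)<\infty$, Lemma 3 applies on far half-lines. The exponents of $\Phi$ show that its $p_0$-component dominates at both ends. Hence, in a frame $\vartheta$,

$$R(-\vartheta)n-(0,0,p_0/\sigma,-\alpha/\sigma)^T\in L^2.$$

By (12) the derivative of this function is also in $L^2$, and the claim follows. At $t=0$ the same computation on the whole line gives $\int\mathfrak q\le C\delta^2$.

The functions $n_1$, $m-p_0$ and $\omega_x-\alpha$ lie in $L^2$ and have bounded derivatives of all orders. So they and their derivatives tend to zero as $x\to\pm\infty$. The flux $\mathfrak j$ is rotation invariant, and is thus a smooth function of these quantities. It therefore has the same limit at both ends. By dominated convergence $\int\mathfrak e$ is constant, so $\int\mathfrak q\le C\delta^2$ on $[0,t_0]$.

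In particular $\sup_x|n_1|\le C\delta<\eta/2$. Since $[\Phi]$ is uniformly Lipschitz in $t$, the interval $[0,t_0]$ can always be extended, and the bound holds on $[0,T)$. Finally,

$$R(-\omega)U=(n_{1,x}+mn_1,\;r_x+mr,\;r\omega_x)$$

is within $C\delta$ in $L^2$ of the constant vector $(0,0,p_0,\alpha)$, which is a rotation of $P_0$. Also $\|\omega_x-\alpha\|_{L^2}\le C\delta$. ∎

By minimality, the spectrum of $A(\hat\lambda_j)$ splits into four groups, some possibly empty. From left to right they are: the roots with negative real part, the double eigenvalue $0$, the root $\hat p_j$, and the other right roots. For $A(-\hat\lambda_j^*)$ we use the mirror images of these groups.

**Lemma 5 (adding solitons).** *Let $d(U,P)\le\delta$ be small. Let $\Phi_j=\Phi_{\bar j}^*$ solve (6) at $\hat\lambda_j$ with exponents $(0,\operatorname{Re}\hat p_j)$. Then*

$$d\big(U-F(\Phi),\mathcal M(\hat{\mathbf p})\big)\le C\delta.$$

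*Proof.* Apply Lemma 3 on $\mathbb R$. The exponents exclude components in the two outer groups, and they force both inner components to be nonzero. Thus

$$Z_j=b_j(x)+a_j(x)e(\hat p_j),\qquad b_j(x)\in\mathcal V_0.$$

The coefficient in the equation for $b_j$ is a block of $BH$, whose $L^1$ norm is $O(\delta^2)$. Choose $x_j=x_{\bar j}$ with $|a_j(x_j)|=|b_j(x_j)|$, and rescale so that both equal $1$. Put $a_j^0(x)=a_j(x_j)e^{\hat p_j(x-x_j)}$. Then

$$b_j(x)=b_j(x_j)+O(\delta^2),\qquad a_j=a_j^0e^{w_j},\qquad|w_j|\le C\delta|x-x_j|^{1/2}.$$

The columns $Z_j^0=b_j(x_j)+a_j^0(x)e(\hat p_j)$ define a profile $R(\alpha x)(P_0-F(Z^0))$ in $\mathcal M(\hat{\mathbf p})$. It suffices to show that $\|F(Y)-F(Z^0)\|_{L^2}\le C\delta$. We pass from $Y$ to $Z^0$ in three steps, using Lemma 2(a).

1. Replacing $Y$ by $Z$ changes $F$ by at most $C\sum_j|H(x,\hat\lambda_j)|$.
2. Replacing $a_j$ by $a_j^0$ moves $[Z_j]$ by at most $C\min(|a_j-a_j^0|,|1/a_j-1/a_j^0|)\le C\delta e^{-\kappa|x-x_j|}$.
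3. The function $F$ is smooth in the $b_j$ and in $a_j\in\mathbb C\cup\{\infty\}$. By (10), its gradient in $b$ vanishes when every $a_k\in\{0,\infty\}$. So this gradient is at most $C\sum_k\min(|a_k^0|,|a_k^0|^{-1})$. Replacing $b_j(x)$ by $b_j(x_j)$ therefore changes $F$ by at most $C\delta^2\sum_ke^{-\kappa|x-x_k|}$.

Each error is $O(\delta)$ in $L^2$, whatever the positions $x_j$. ∎

The next two lemmas remove the solitons. Fix $\nu_j=\frac12\operatorname{Re}p_j$.

**Lemma 6.** *Let $\Psi_j=\Psi_{\bar j}^*$ solve (6) for $U$ at $-\hat\lambda_j^*$, with $\Psi_j=O(e^{-\nu_jx})$ at both ends. Suppose that $U$ has frames of small size $\delta$ on $I_-=(-\infty,-L]$ and $I_+=[L,\infty)$. Suppose also that, in these frames, $[Y_j(-L)]$ is within $\delta$ of $[\mathcal V_0]$ and $[Y_j(L)]$ is within $\delta$ of $[e(-\hat p_j^*)]$. Then:*

*(a) $\Psi_j$ has exponents $(0,-\operatorname{Re}\hat p_j)$;*

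*(b) $\Omega(\Psi)$ is uniformly negative on $\mathbb R$;*

*(c) $d_{I_\pm}(U-F(\Psi),P)\le C\delta$.*

*Conversely, if $d(U,P)<\infty$ and (a) holds, then the hypotheses hold for any $\delta>0$ once $L$ is large.*

*Proof.* On $I_+$, the decay assumption leaves only the component along $e(-\hat p_j^*)$ and components that decay faster. By Lemma 3, the distance from $[Y_j(x)]$ to $[e(-\hat p_j^*)]$ is at most $C(|H(x)|+\delta e^{-\kappa(x-L)})$. In the same way, on $I_-$ the bright component dominates, with the corresponding bound for the distance to $[\mathcal V_0]$. This gives (a).

Lemma 2(a) and (10) give (c), and also uniform negativity on $I_\pm$. Since $\Omega_x\ge0$, negativity at $x=L$ implies negativity on $[-L,L]$. This proves (b).

For the converse, apply Lemma 3 on far half-lines. The exponents identify the dominant components, and $H(x)\to0$ at infinity. ∎

Let $Q=P-F(\Phi^0)$ be the initial profile of the given soliton, and let $\Psi^0=\Phi^0\Omega^{-1}$. By Lemmas 1(b) and 2(b), $\Psi_j^0$ solves (6) for $Q$ at $\mu_j=-\lambda_j^*$ with exponents $(0,-\operatorname{Re}p_j)$. Moreover $Q-F(\Psi^0)=P$.

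**Lemma 7.** *Suppose that $R(-\beta_n)U^n-Q\to0$ and $\beta_{n,x}\to0$ in $L^2$. For large $n$ there are data $\hat{\mathbf p}^n\to\mathbf p$ and solutions $\Psi_j^n=(\Psi_{\bar j}^n)^*$ of (6) for $U^n$ at $-\lambda(\hat p_j^n)^*$ with the following properties. They are $O(e^{-\nu_jx})$ at both ends, and $R(-\beta_n)\Psi_j^n\to\Psi_j^0$ locally uniformly.*

*Proof.* For $\mu$ near $\mu_j$, let $\mathcal W_\pm(\mu)$ be the space of solutions that are $O(e^{-\nu_jx})$ as $x\to\pm\infty$. Apply Lemma 3 on far half-lines, splitting the spectrum at real part $-\nu_j$. The two spaces have complementary dimensions. They have bases that are analytic in $\mu$ and continuous under $L^2$ changes of the coefficients. Let $\Delta(\mu)$ be the determinant of these bases at $x=0$.

We claim that for $Q$ the zero $\mu_j$ of $\Delta$ is simple. For the plane wave the two spaces are complementary. Choose analytic bases of them such that, at $x=0$ and $\mu=\mu_j$, the row $(\Phi_j^0)^\dagger J$ annihilates every vector except possibly the first of each basis. Multiply these two first vectors by $\mu-\mu_j$, and apply $G(\mu)$ to all five.

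The resulting vectors are analytic at $\mu_j$, because the residue of $G$ is $-\Psi_j^0(\Phi_j^0)^\dagger J$. For $\mu\ne\mu_j$ they lie in the spaces $\mathcal W_\pm(\mu)$ of $Q$, because $G$ is bounded in $x$. Their determinant is therefore an analytic multiple of $\Delta$. It is also a nonvanishing multiple of $(\mu-\mu_j)^2\det G$, which has a simple zero at $\mu_j$ by Lemma 1(c). Since $\Psi_j^0\in\mathcal W_+\cap\mathcal W_-$, we have $\Delta(\mu_j)=0$. This proves the claim, and shows that the intersection is spanned by $\Psi_j^0$.

After rotation by $R(-\beta_n)$, the coefficients of (6) for $U^n$ converge in $L^2$ to those for $Q$. By Hurwitz's theorem there is exactly one zero $\mu_j^n$ near $\mu_j$, and the kernel vectors converge after normalization. Uniqueness gives $\mu_{\bar j}^n=(\mu_j^n)^*$, so the solutions can be chosen conjugation symmetric. Let $\hat p_j^n$ be the root of $\lambda(p)=-(\mu_j^n)^*$ near $p_j$. ∎

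We can now prove Theorem 2. Let $U^n$ be any admissible solutions with $d(U^n(0),Q)\to0$, and fix a small $\eta>0$.

*Removing the solitons.* Choose $L$ such that $(Q,\Psi^0)$ satisfies the hypotheses of Lemma 6 with $\delta=\eta$. By Lemma 7, $(U^n(0),\Psi^n)$ satisfies them with $\delta=2\eta$ for large $n$. Put $V^n=U^n-F(\Psi^n)$. Then $d_{I_\pm}(V^n(0),P)\le C\eta$. On $[-L-1,L+1]$ we have $R(-\beta_n)V^n(0)\to P$ in $L^2$.

On the two overlaps of unit length, the phases realizing these estimates differ by $O(\eta)$ modulo $2\pi$, because $|P|$ is a nonzero constant. Interpolating between them gives $d(V^n(0),P)\le C\eta$, with $C$ independent of $L$.

*Evolution.* Continue $\Psi^n$ in time by (7). Its exponents are preserved. By Lemma 6, at each time $\Omega(\Psi^n)$ is uniformly negative and $d(V^n(t),P)<\infty$. The negativity is uniform on compact time intervals, since $[\Psi_j^n]$ is uniformly Lipschitz in $t$. So $V^n$ is an admissible solution by Lemma 1(a). Lemma 4 gives $d(V^n(t),P)\le C\eta$ for all $t$.

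*Restoring the solitons.* Put $\Phi^n=\Psi^n\Omega(\Psi^n)^{-1}$. By Lemmas 1(b) and 2(b), $\Phi_j^n$ solves (6) for $V^n(t)$ at $\lambda(\hat p_j^n)$ with exponents $(0,\operatorname{Re}\hat p_j^n)$, and $U^n=V^n-F(\Phi^n)$. Lemma 5 gives

$$\sup_td\big(U^n(t),\mathcal M(\hat{\mathbf p}^n)\big)\le C\eta\qquad\text{for large }n.$$

Since $\eta$ and the sequence were arbitrary, the soliton is stable. For $\epsilon_1=-1$ there is only one right root, so minimality is automatic. ∎

### 4.3 Proof of Theorem 3

**Lemma 8.** *For regular data $\mathbf p$, the reversal $\mathcal T$ maps $\mathcal M(\mathbf p)$ to itself, up to a constant phase of $u_2$.*

*Proof.* Write $\Phi=c+X$, where $c$ is the bright part and $X$ the dark part. Then $\Omega=\Omega_c+\Omega_X$, and both terms are positive. By (10), $P^\sharp=P-F(X)$ is a rotation of $P$.

The columns of $\Phi^\sharp=c\,\Omega_c^{-1}-X\Omega_X^{-1}$ solve (6) for $P^\sharp$ at $-\lambda_j^*$. Each is the sum of a nonzero bright vector and a nonzero mode with root $-p_j^*$. Their matrix is $-(\Omega_c^{-1}+\Omega_X^{-1})$, whose inverse is $-\Omega_c\Omega^{-1}\Omega_X$. Substitution gives $F(\Phi^\sharp)=F(\Phi)-F(X)$, and hence

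$$P-F(\Phi)=P^\sharp-F(\Phi^\sharp).$$

Let $\Sigma=\operatorname{diag}(1,1,1,-1)$. The map $(\varphi,\psi)(x)\mapsto(\varphi,-\Sigma\psi)(-x)$ sends solutions of (6) for $U$ at $\mu$ to solutions for $\mathcal TU$ at $-\mu$, and it transforms $F$ as $\mathcal T$ does. It turns $\Phi^\sharp$ into soliton columns with roots $p_j^*=p_{\bar j}$. ∎

Since $\mathcal T$ preserves $d$, it suffices to prove instability in one direction of time, provided that this direction depends only on the roots. We give the argument for (a) and then the changes for (b). Put $y=x-6\epsilon_2\rho^2t$, so that $\operatorname{Re}\xi(p)=\operatorname{Re}p\,(y+v(p)t)$.

*The perturbation.* For $\delta>0$, add $\delta e^{\xi(s)}$ to $\varphi_j$ and its conjugate to $\varphi_{\bar j}$. By Theorem 1, the resulting solution $U^\delta$ is global and admissible. At $t=0$ the class $[\Phi_j]$ moves by at most

$$C\delta\,\frac{e^{x\operatorname{Re}s}}{1+e^{x\operatorname{Re}p_j}}.$$

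This is $O(\delta)$ in $L^2$, because $0<\operatorname{Re}s<\operatorname{Re}p_j$. By Lemma 2, $U^\delta(0)-Q\to0$ in $L^2$ as $\delta\to0$.

*The emitted wave.* The two modes have equal size on a line

$$y=-wt+\frac{\log\delta}{\operatorname{Re}(p_j-s)}+O(1),$$

where $w$ does not depend on $\delta$. Along this line

$$\operatorname{Re}\xi(p_j)=\frac{\operatorname{Re}p_j\operatorname{Re}s}{\operatorname{Re}(p_j-s)}\big(v(s)-v(p_j)\big)t+\text{const},$$

which tends to $+\infty$ in one direction of time.

Given any sequence $\delta_n\to0$, we can choose points $(x_n,t_n)$ on these lines, with $t_n$ in that direction, such that $\operatorname{Re}\xi(p_j)\to+\infty$ and $|\operatorname{Re}\xi(p_k)|\to\infty$ for all $k$. Indeed, if $v(p_k)\ne w$ it suffices to take $|t_n|$ large, and if $v(p_k)=w$ the term $\log\delta_n$ does it.

Along a subsequence and up to rotations, $U^{\delta_n}(x_n+\cdot\,,t_n)$ converges locally uniformly to a profile $W=P-F(\Phi^\infty)$. The columns $j$ and $\bar j$ of $\Phi^\infty$ have no bright part and contain modes with both growth rates. Every other column is either bright or a single dark mode. Hence $W_1\equiv0$.

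By uniform definiteness, $\log\det\Omega=2\sum_k\log|\Phi_k^\infty|+O(1)$. This function has different finite slopes at $\pm\infty$. By (8), $\langle W,W\rangle$ is not constant.

*The contradiction.* Suppose that the soliton is stable. Then we can choose $\delta_n\to0$, data $\hat{\mathbf p}^n\to\mathbf p$ and profiles $Q^n\in\mathcal M(\hat{\mathbf p}^n)$ with $d(U^{\delta_n}(t_n),Q^n)\to0$. Along a subsequence and up to rotations, $Q^n(x_n+\cdot)$ converges locally uniformly to a profile $Q^\infty$. In the rotating frame its columns are

$$b_k+a_ke^{p_kx}e(p_k),\qquad b_k\in\mathcal V_0,\quad(a_k,b_k)\ne0.$$

Since $d$ controls the moduli, $Q_1^\infty\equiv0$ and $\langle Q^\infty,Q^\infty\rangle=\langle W,W\rangle$.

By (8), $|Q_1^\infty|^2=-\partial_x\operatorname{tr}(\psi_1\Omega^{-1}\psi_1^\dagger)$. At a pure configuration this trace equals $2\sum|\operatorname{Re}\lambda_k|$, summed over the bright columns. Therefore

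$$0=\int|Q_1^\infty|^2dx=2\sum_{k:\;a_k\ne0,\;b_k\ne0}|\operatorname{Re}\lambda_k|.$$

So the configuration of $Q^\infty$ is pure, and $\langle Q^\infty,Q^\infty\rangle$ is constant by (10). This contradiction proves (a).

*Case (b).* Write $p=p_j$. Since $\lambda'(p)=0$, the derivative $\partial_p(e^{\xi(p)}R(\theta)e(p))$ solves (6) and (7) at $\lambda_j$. Add $\delta a_j$ times this derivative to $\Phi_j$, with $\delta>0$. Then

$$\varphi_j=a_je^{\xi(p)}\big(1+\delta(y+3p^2t)\big).$$

Lemma 2 still applies, because $\mathcal V_+$ contains generalized eigenvectors. At $t=0$ the class $[\Phi_j]$ moves by at most $C\delta(1+|x|)e^{-p|x|}$, plus $C\delta/(1+\delta x)$ for $x>0$. This is $O(\delta^{1/2})$ in $L^2$, and it also shows that the solution is admissible.

Now use the line $y=-3p^2t-1/\delta$, along which $\xi(p)\to+\infty$ as $t\to-\infty$. The limiting column $j$ has no bright part, and its first component is $xe^{px}$. Thus $W_1\equiv0$, while $\log\det\Omega$ is a linear function plus $2\log(1+|x|)+O(1)$. So $\langle W,W\rangle$ is not constant, and the same contradiction follows. ∎

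### 4.4 Proof of the Proposition

For $\epsilon_1=\epsilon_2=1$ the equation is $U_t=U_{xxx}+\mathcal N(U)$ with $\mathcal N(U)=-3(SI+UU^T)U_x$. Let $Q$ now denote the soliton at time $t$, and put $W=U-Q$. The coefficient matrix is symmetric, and $Q$ has bounded derivatives. So the standard energy method [19] gives a unique local solution with $W\in H^k$ for all $k$, which persists while $\|W\|_{H^2}$ stays bounded.

The density $|U_x|^2+S^2+S$ is conserved. Subtracting its constant and linear parts at $Q$ gives

$$\mathcal E_1=\int\Big(|W_x|^2+|W|^2+(2Q\cdot W+|W|^2)^2+2|Q|^2|W|^2\Big)dx\ge\|W\|_{H^1}^2+\tfrac13\|W\|_{L^4}^4.$$

Let $\mathcal G=-2Q_{xx}+4|Q|^2Q+2Q$ be the variational derivative of this density at $Q$. The conservation law gives

$$\dot{\mathcal E}_1=-\int\mathcal G\cdot\big(\mathcal N(Q+W)-\mathcal N(Q)-\mathcal N'(Q)W\big)dx\le C\int(|W|+|W|^2)(|W|+|W_x|)\,dx\le C\mathcal E_1.$$

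Hence $\|W\|_{H^1}$ is bounded on finite time intervals.

Next put $M=4SI+6UU^T\ge0$. Integration by parts gives

$$\frac d{dt}\int|W_{xx}|^2=-3\int W_{xx}\cdot M_xW_{xx}+\mathcal R_1,\qquad\frac d{dt}\int W_x\cdot MW_x=3\int W_{xx}\cdot M_xW_{xx}+\mathcal R_2.$$

We estimate the remainders with the $H^1$ bound, the inequality $\|W_x\|_{L^6}^3\le C\|W_x\|_{L^2}^2\|W_{xx}\|_{L^2}$, and $|M_t-M_{xxx}|\le C|U_x|(1+|U_{xx}|)$. This gives $|\mathcal R_1|+|\mathcal R_2|\le C(1+\|W_{xx}\|_{L^2}^2)$. Adding the two identities and applying Gronwall's inequality bounds $\|W\|_{H^2}$ on finite intervals. ∎

## 5 Conclusion

We have extended the determinant solutions of [9] to resonant bright-dark solitons and found the exact condition for their regularity. The position of a soliton's root among the roots of the cubic $\lambda(p)=\mu$ governs its stability. This classifies all one-solitons of the defocusing CSS equation for $\alpha\ne0$, including the threshold value. It also proves the stability of every regular $N$-soliton with $\epsilon_1=-1$, $\epsilon_2=1$ and $0<\alpha^2<2\rho^2$.

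Some cases are not settled here. We make no stability claim for minimal roots when $\epsilon_2=-1$ or $\alpha^2\ge2\rho^2$, where Lemma 4 is not available. We have not treated the borderline configurations in which two roots have equal real parts or equal velocities, apart from real multiple roots. For $\epsilon_1=-1$ the stability estimate holds throughout the lifespan of a smooth solution, but we have not developed the Cauchy theory. Asymptotic stability also remains open.
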